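\documentclass[a4paper,10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\setlist[enumerate]{label=(\arabic*)}

\begin{document}

\title{A continuation approach to travelling fronts\\ in damped lattices and periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a periodic medium has two stable states of different energy, the lower one is expected to advance as a travelling front unless the interface is pinned. This is known for equations with a comparison principle. That principle fails for the bistable lattice
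\[
m\ddot u_n+\gamma\dot u_n=\sum_j J_j(u_{n+j}-u_n)-W'(u_n),\qquad n\in\Z^d,
\]
as soon as the motion is underdamped. We prove that for $J_j\ge0$, for every mass $m\ge0$ and damping $\gamma>0$, and in every direction, this lattice has a standing or a travelling front between the two wells of $W$. The result follows from a general theorem for vector-valued lattices with many-body interactions and for gradient reaction-diffusion systems in periodic media. If the ground state is not pinned, then every other isolated equilibrium is invaded by a front, and under a finiteness assumption it is joined to the ground state by a terrace of fronts with ordered speeds. The proof adapts the continuation and direct sum arguments of travelling wave homology.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A medium with several stable states commonly passes from one to another by means of a front. Dislocations in crystals and transition waves in chains of bistable elements are examples in which the medium is a lattice \cite{AC,KT,NACKD}. In a periodic medium a front may stay at rest even though its motion would lower the energy. For scalar overdamped equations such pinning is known to be the only obstruction to propagation. The proofs depend on the comparison principle, so they say nothing about particles of appreciable mass, or about most systems.

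In this paper we replace the comparison principle by the gradient structure. The idea comes from the travelling wave homology of Bakker, van den Berg and Vandervorst \cite{BBV}. They observed that a travelling wave equation, although ill-posed and not a gradient flow, is gradient-like. Its bounded solutions therefore carry a homology which is invariant under continuation and additive over isolated pieces, and this forces connecting orbits to exist. We need these two properties only in the lowest degree, where they become statements about connected sets and require neither Fredholm theory nor transversality.

We first state the results and relate them to the literature. We then explain the mechanism on an ODE.

\subsection{Main results}

Consider the damped Frenkel--Kontorova lattice with a bistable substrate,
\begin{equation}\label{FK}
m\ddot u_n+\gamma\dot u_n=\sum_{j}J_j(u_{n+j}-u_n)-W'(u_n),\qquad n\in\Z^d. \tag{FK}
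\end{equation}
Here $J_j=J_{-j}\ge0$, and finitely many $J_j$ are nonzero. The potential $W$ is smooth and satisfies the growth condition (l1) of section \ref{sec:ext}. It has exactly three critical points, all nondegenerate: minima $a<b$ with $W(b)<W(a)$, and a maximum between them. The standard example is a tilted quartic.

\begin{thmintro}[theorem \ref{thm:FK} from section \ref{sec:app}]\label{A}
Let $m\ge0$, $\gamma>0$, and let $e\in\R^d$ be a unit vector. Then \eqref{FK} has a solution
\[
u_n(t)=U(n\cdot e-ct),\qquad U(-\infty)=b,\quad U(+\infty)=a,
\]
such that either $c>0$, or $c=0$ and $U$ is monotone.
\end{thmintro}

The second alternative does not involve $m$ or $\gamma$. Thus a moving front exists, for every mass and every damping, whenever the tilt is too strong for a standing one. The second alternative cannot be omitted, since for $m=0$ and weak coupling no front moves \cite{Keener}.

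Theorem \ref{A} is a consequence of a result about two classes of equations for $u$ with values in $\R^p$. The first consists of the lattices
\begin{equation}\label{LAT}
m\ddot u_n+\gamma\dot u_n+\nabla W(u_n)+\sum_{j\in\Lambda}\partial_j\Phi\big((u_{n-j+i})_{i\in\Lambda}\big)=0,\qquad n\in\Z^d, \tag{LAT}
\end{equation}
where $m\ge0$, $\gamma>0$, and $\Lambda\subset\Z^d$ is finite. Their potential energy is $\sum_n\big[W(u_n)+\Phi((u_{n+i})_{i\in\Lambda})\big]$. The second consists of the systems
\begin{equation}\label{RDS}
\partial_tu=\Delta u-\nabla_uW(x,u),\qquad x\in\R^d, \tag{RDS}
\end{equation}
with $W$ periodic in $x$. The hypotheses, listed in section \ref{sec:ext}, concern only smoothness and growth. No sign is imposed on any coupling.

Write $X=\Z^d$ for \eqref{LAT} and $X=\R^d$ for \eqref{RDS}. Then $Y=X/\Z^d$ is a point or a torus, and $\|\cdot\|$ denotes the supremum norm on $Y$. An \emph{equilibrium} is a $\Z^d$-invariant stationary solution $z$. Its energy per cell is
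\[
\cE(z)=W(z)+\Phi(z,\dots,z),\qquad\text{respectively}\qquad \cE(z)=\int_Y\tfrac12|\nabla z|^2+W(x,z)\,dx .
\]
A \emph{ground state} is an equilibrium of least energy among all equilibria. An equilibrium $z$ is \emph{linearly stable} if the second variation $L_z$ of the potential energy, as an operator on $L^2(X;\R^p)$, is bounded below by a positive constant.

Fix a unit vector $e$. A \emph{front} of speed $c>0$ is a bounded solution
\[
u(t,x)=U(x\cdot e-ct,x),\qquad U:\R\times Y\to\R^p,
\]
whose profile $U(s)=U(s,\cdot)$ is not constant in $s$. For \eqref{RDS} this is a pulsating front. It \emph{invades} $z$ if $\|U(s)-z\|\to0$ as $s\to+\infty$, and it has \emph{wake} $z$ if the same holds as $s\to-\infty$.

An equilibrium $b$ is \emph{pinned} in the direction $e$ if there is a bounded stationary solution $z\ne b$ on $X$, invariant under $\Gamma=\{k\in\Z^d:k\cdot e=0\}$, such that $z(x)-b(x)\to0$ uniformly as $x\cdot e\to-\infty$.

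\begin{thmintro}[theorem \ref{thm:main} from section \ref{sec:cont}]\label{B}
Consider \eqref{LAT} or \eqref{RDS}. Let $b$ be a linearly stable ground state which is not pinned in the direction $e$, and let $a\ne b$ be an isolated equilibrium.
\begin{enumerate}
\item Some front invades $a$.
\item Suppose that only finitely many equilibria have energy less than $\cE(a)$. Then there are equilibria $a=z_0,z_1,\dots,z_k=b$ of strictly decreasing energy, and fronts $U_1,\dots,U_k$ with speeds $c_1\ge\dots\ge c_k>0$, such that $U_i$ invades $z_{i-1}$ and has wake $z_i$.
\end{enumerate}
\end{thmintro}

A family as in (2) is known as a propagating terrace. If $b$ is the only equilibrium below $a$, it is a single front. Note that pinning is a property of the stationary equation alone. In theorem \ref{thm:sys} we exclude it by an explicit inequality for a class of systems \eqref{RDS}, and obtain pulsating fronts with no cooperativity assumption.

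\subsection{Comparison to earlier work}

For $m=0$, theorem \ref{A} is due to Zinner \cite{Zinner} for the nearest neighbour chain and to Mallet-Paret \cite{MP} in general. For small $m>0$ the dynamics still preserves a partial order \cite{BM}, and fronts in that regime were constructed in \cite{FGW}. Underdamped and undamped fronts have been obtained for piecewise quadratic potentials \cite{AC,KT}, for perturbations of these \cite{BSZ}, and numerically \cite{CB}. Couplings of both signs have been treated near the continuum limit \cite{BCC} and near the monotone case \cite{HVV}. To our knowledge, theorem \ref{A} is the first existence result for smooth potentials with no restriction on the mass, the damping or the coupling strength.

For scalar equations and monotone systems in periodic media, pulsating fronts and terraces are constructed in \cite{Xin,DGM,FZ,DHZ,GR}; see \cite{DLX} for recent work. Gradient systems in homogeneous media can be treated with an exponentially weighted energy \cite{LMN,Risler}, but that variational structure is lost in a periodic medium. The results we know for periodic systems without a comparison principle are perturbative, see e.g.\ \cite{BoM}.

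The homology of \cite{BBV}, and its extension to nonlocal equations \cite{BB}, detects fronts of index one at a prescribed speed. A front between two stable states has index zero and its speed is an unknown. For their equation on a cylinder, the authors of \cite{BBV} suggest detecting such orbits by letting the speed drift slowly. This device goes back to Conley index theory \cite{CG,Reineck}, and we use it here. That the absence of bounded stationary orbits can force a moving front is an idea we take from the study of a fourth order ODE in \cite{BHV}. Our Lyapunov function for lattices is an energy flux of the kind discussed in \cite{BS}. What has to be added is a construction for advance-delay and degenerate elliptic equations, and an analysis of the singular limit $c\to0$, in which fronts move by sticking and slipping.

\subsection{Future work}

Our bounds use that $W$ is confining and that $\gamma>0$. Periodic substrates, for which the wake need not come to rest, and undamped lattices are not covered. We make no claim about uniqueness or stability. For general systems, absence of pinning is a sufficient condition but not a necessary one: in a homogeneous medium the variational method gives a front even when a standing pulse makes $b$ pinned in our sense.

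\subsection{A classical example}

Let $W$ be as in \eqref{FK}, and consider $U''+cU'=W'(U)$. The function $W(U)-\frac12(U')^2$ increases along orbits. For large $c$ the bounded orbits form an arc which joins $a$ to $b$ through the maximum of $W$. The homology of this set has rank one, and $a$ represents the generator. For small $c$ an orbit which leaves $b$ overshoots $a$ and escapes. Then $b$ is an isolated piece of the set of bounded orbits, and by the direct sum property it carries all of the homology.

Continuation from large to small $c$ must therefore take $a$ to a chain which contains $b$. In other words, the equation with a slowly increasing coefficient $c(s)$ has a solution from $b$ to $a$. As the drift slows down, this solution converges to a heteroclinic orbit for some fixed $c$.

\subsection{Outline of the paper}

Section \ref{sec:ext} introduces an equation with drifting speed and a prescribed state far ahead of the front. In section \ref{sec:comp} we find a connected set of its solutions along which that state moves from $a$ to $b$. Section \ref{sec:grad} establishes gradient-like behaviour. In section \ref{sec:slow} we show that arbitrarily slow fronts with wake $b$ produce a pinned state. Theorem \ref{B} is proved in section \ref{sec:cont} and applied in section \ref{sec:app}.

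\section{The extended problem}\label{sec:ext}

\subsection{Conditions on the energy}

For \eqref{LAT} we assume the following.
\begin{enumerate}[label=\textbf{(l\arabic*)}]
\item $W\in C^2(\R^p)$, $W(u)/|u|^2\to\infty$ as $|u|\to\infty$, and $u\cdot\nabla W(u)\ge\theta W(u)-C$ for some $\theta,C>0$.
\item $\Phi\in C^2((\R^p)^\Lambda)$ and $|\nabla\Phi(v)|\le C(1+|v|)$.
\end{enumerate}
For \eqref{RDS} we put $\gamma=1$ and assume the following.
\begin{enumerate}[label=\textbf{(r\arabic*)}]
\item $W$ is smooth and $\Z^d$-periodic in $x$.
\item There is $R_0$ such that $u\cdot\nabla_uW(x,u)>0$ for $|u|\ge R_0$.
\end{enumerate}

\subsection{Auxiliary definitions}

For \eqref{LAT} put $r_j=j\cdot e$ and
\[
P_j(s)=\partial_j\Phi\big((U(s+r_i))_{i\in\Lambda}\big),\qquad \cN[U](s)=\sum_{j\in\Lambda}P_j(s-r_j).
\]
For \eqref{RDS} put $D=\nabla_x+e\,\partial_s$. The profile equations are, respectively,
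\begin{align}
mc^2U''-\gamma cU'+\nabla W(U)+\cN[U]&=0, \label{twl}\\
-D\cdot DU-c\,\partial_sU+\nabla_uW(x,U)&=0. \label{twr}
\end{align}

We fix two distinct equilibria $a$ and $b$. A radius $R\ge1+\max\{\|a\|,\|b\|\}$ will be chosen in theorem \ref{thm:ext}. Let $\cB$ be the set of continuous $U:\R\times Y\to\R^p$ with $|U|\le R$. It is a closed convex subset of the Banach space with norm
\[
\|U\|_*=\sup_{s\in\R}e^{-|s|}\|U(s)\|,
\]
and on $\cB$ this norm induces locally uniform convergence. We write $\cA(c)$ for the set of $U\in\cB$ which solve the profile equation with speed $c$.

\subsection{The nonautonomous equation}

Given $0<c_-<c_+$, choose a smooth nondecreasing function $\bar c$ equal to $c_-$ on $(-\infty,0]$ and to $c_+$ on $[1,\infty)$. For $0<\eps\le1$ and $0\le\lambda\le1$ put
\[
c_\eps(s)=\bar c(\eps s),\qquad \xi_\lambda=(1-\lambda)a+\lambda b .
\]
The extended problem for \eqref{LAT} is
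\begin{equation}\label{extl}
\begin{cases}
m(c_\eps\partial_s)^2U-\gamma c_\eps\partial_sU+\nabla W(U)+\cN[U]=0, & s<2/\eps,\\
U=\xi_\lambda, & s\ge2/\eps,
\end{cases}
\end{equation}
where $U$ is continuous, and is $C^1$ if $m>0$.

For \eqref{RDS} let $\chi(s)=\chi_0(s-2/\eps)$, where $\chi_0:\R\to[0,1]$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. With a constant $K>0$ chosen below, put $\cP=-c_\eps\partial_s-D\cdot D+K$. The extended problem is
\begin{equation}\label{extr}
\cP U=(1-\chi)\big(KU-\nabla_uW(x,U)\big)+\chi\,(K\xi_\lambda-\Delta\xi_\lambda)\qquad\text{on }\R\times Y.
\end{equation}
For $s\le2/\eps$ this is \eqref{twr} with $c$ replaced by $c_\eps(s)$.

In both cases $\cM_\eps$ denotes the set of $(\lambda,U)\in[0,1]\times\cB$ which solve the extended problem.

\section{Regularity and compactness}\label{sec:comp}

We begin with bounds in the laboratory frame. They do not involve the speed.

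\begin{lemma}\label{lem:lab}
Let $u$ solve \eqref{LAT} or \eqref{RDS} on $(-\infty,t_0]\times X$, with $|u|\le R$. Then $\partial_tu$ is bounded and Lipschitz in $t$, and for \eqref{RDS} all derivatives of $u$ are bounded. The bounds depend only on $R$ and the equation. Consequently the entire solutions with $|u|\le R$ form a compact set in $C^1_{\rm loc}$, and so does $\cA(c)$ for each $c>0$.
\end{lemma}

\begin{proof}
For \eqref{RDS} this is interior parabolic regularity \cite{Lieberman}. For \eqref{LAT} we have $m\ddot u_n+\gamma\dot u_n=h_n$, where $h_n$ is a bounded Lipschitz function of finitely many sites. If $m=0$ the claim follows at once. If $m>0$, then
\[
\dot u_n(t)=\frac1m\int_{-\infty}^te^{-\gamma(t-t')/m}h_n(t')\,dt',
\]
since a nonzero homogeneous term would make $u_n$ unbounded. This bounds $\dot u_n$, and the equation bounds $\ddot u_n$. Compactness follows from the Arzel\`a--Ascoli theorem and the formula $U(s,x)=u((x\cdot e-s)/c,x)$.
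\end{proof}

We shall use the following form of Browder's theorem \cite{Browder}. Let $\cB$ be a nonempty closed convex subset of a Banach space, and let $T:[0,1]\times\cB\to\cB$ be continuous with relatively compact image. Then $\{(\lambda,U):T(\lambda,U)=U\}$ has a connected subset which meets both $\{0\}\times\cB$ and $\{1\}\times\cB$.

\begin{thm}\label{thm:ext}
There are constants $R$, $K$ and $c_*$ such that the following holds whenever $0<c_-<c_+$ and $c_+\ge c_*$.
\begin{enumerate}
\item For each $\eps$, the set $\cM_\eps$ has a connected subset which meets both $\lambda=0$ and $\lambda=1$.
\item If $(\lambda,U)\in\cM_\eps$ and $\lambda\in\{0,1\}$, then $\|U(s)-\xi_\lambda\|\le2R\,e^{-(s-1/\eps)}$ for all $s$.
\item Let $\eps_k\to0$, $(\lambda_k,U_k)\in\cM_{\eps_k}$ and $2/\eps_k-s_k\to\infty$. Then along a subsequence $c_{\eps_k}(s_k)\to c\in[c_-,c_+]$, and $U_k(s_k+\cdot)$ converges in $\cB$ to an element of $\cA(c)$.
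\end{enumerate}
\end{thm}

\subsection{The lattice}

\begin{proof}[Proof of theorem \ref{thm:ext} for \eqref{LAT}]
\textbf{Step 1.} Introduce the time variable $\tau(s)=\int_s^{2/\eps}d\sigma/c_\eps(\sigma)$, so that $\partial_\tau=-c_\eps\partial_s$. Given $\lambda$ and $\widetilde U\in\cB$, define $h$ by $h(\tau(s))=-\cN[\widetilde U](s)$ and solve
\[
m\ddot y+\gamma\dot y+\nabla W(y)=h\quad(\tau\ge0),\qquad y(0)=\xi_\lambda,\quad m\dot y(0)=0 .
\]
By (l2) we have $|h|\le C(1+R)$. In this step $C$ is independent of $R$, $\eps$ and $c_\pm$.

After adding a constant to $W$ we may assume $W(y)\ge|y|^2$. Put
\[
G=\tfrac m2|\dot y|^2+W(y)+\eta\big(m\,y\cdot\dot y+\tfrac\gamma2|y|^2\big).
\]
For small $\eta>0$ we have $\frac12W(y)\le G\le C(|\dot y|^2+W(y))$. By (l1) and Young's inequality,
\begin{align*}
\dot G&=-(\gamma-\eta m)|\dot y|^2-\eta\,y\cdot\nabla W(y)+h\cdot(\dot y+\eta y)\\
&\le-\tfrac\gamma4|\dot y|^2-\tfrac{\eta\theta}2W(y)+C(1+|h|^2)\le-C^{-1}G+C(1+R^2).
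\end{align*}
Hence $y$ exists for all $\tau\ge0$, and $W(y)\le C(1+R^2)$. Since $W$ is superquadratic, we can fix $R$ so large that this implies $|y|\le R$.

Define $T(\lambda,\widetilde U)=U$ by $U(s)=y(\tau(s))$ for $s\le2/\eps$ and $U(s)=\xi_\lambda$ otherwise. Then $T$ takes values in $\cB$, and it is continuous by continuous dependence for ODEs. Moreover $|\dot y|\le\gamma^{-1}\sup|h-\nabla W(y)|$, so the functions $U$ are uniformly Lipschitz. The fixed points of $T$ form the set $\cM_\eps$, and Browder's theorem gives (1).

\textbf{Step 2.} Let $\lambda\in\{0,1\}$ and $w=U-\xi_\lambda$. Put $\rho=2\max_j|r_j|$. Since $\xi_\lambda$ is an equilibrium, in the variable $\tau$ we have $m\ddot w+\gamma\dot w=g$ with zero initial data, where
\[
|g(s)|\le L\max_{|r|\le\rho}|w(s+r)|
\]
and $L$ depends only on $R$ and the equation. The impulse response of $m\partial_\tau^2+\gamma\partial_\tau$ lies between $0$ and $1/\gamma$. Therefore
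\[
|w(s)|\le\frac1{\gamma c_+}\int_s^{2/\eps}|g(\sigma)|\,d\sigma\qquad\text{for }1/\eps\le s\le2/\eps .
\]
The number $\Theta=\sup_se^{s-1/\eps}|w(s)|$ is finite, because $w=0$ for $s\ge2/\eps$. Take $c_*=2Le^\rho/\gamma$. The last inequality gives $e^{s-1/\eps}|w(s)|\le\Theta/2$ for $s\ge1/\eps$. For $s\le1/\eps$ this quantity is at most $2R$. Hence $\Theta\le2R$, which is (2).

\textbf{Step 3.} In the situation of (3), the functions $U_k$ and $c_{\eps_k}U_k'$ are uniformly bounded and uniformly Lipschitz on $(-\infty,2/\eps_k)$, by step 1 and the equation. Along a subsequence their shifts converge locally uniformly, and $c_{\eps_k}(s_k+\cdot)$ tends to a constant $c$. Passing to the limit in the integrated form of \eqref{extl} gives \eqref{twl}.
\end{proof}

\subsection{The reaction-diffusion system}

\begin{proof}[Proof of theorem \ref{thm:ext} for \eqref{RDS}]
\textbf{Step 1.} Fix $R\ge1+\max\{R_0,\|a\|,\|b\|\}$. For large $K$ we have
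\begin{equation}\label{ball}
|Ku-\nabla_uW(x,u)|\le KR\quad\text{for }|u|\le R,\qquad |K\xi_\lambda-\Delta\xi_\lambda|\le KR .
\end{equation}
The second inequality is clear, and so is the first for $|u|\le R-1$. For $R-1\le|u|\le R$, expand the square and use that $u\cdot\nabla_uW$ has a positive lower bound there. We fix such a $K$.

Under the substitution $v(t,x)=V(x\cdot e-t,x)$, the equation $\cP V=G$ becomes
\[
c_\eps(x\cdot e-t)\,\partial_tv-\Delta v+Kv=G(x\cdot e-t,x)\qquad\text{on }\R\times\R^d.
\]
This equation is uniformly parabolic, with Lipschitz coefficients, uniformly in $\eps$. For bounded continuous $G$ it has a unique bounded strong solution, obtained as a limit of Cauchy problems with initial time tending to $-\infty$. The maximum principle, applied to $\ell\cdot v$ for unit vectors $\ell$, gives $|v|\le\sup|G|/K$. By uniqueness $v(t+k\cdot e,x+k)=v(t,x)$ for $k\in\Z^d$, so $v$ does come from a function $V$ on $\R\times Y$. Interior $L^q$ estimates \cite{Lieberman} bound a H\"older norm of $V$ in terms of $\sup|G|$.

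Let $T(\lambda,\widetilde U)$ be the solution $V$ when $G$ is the right-hand side of \eqref{extr} evaluated at $\widetilde U$. By \eqref{ball}, $T$ takes values in $\cB$. Its image is relatively compact by the H\"older bound, and it is continuous by compactness and uniqueness. Browder's theorem gives (1).

\textbf{Step 2.} Let $\lambda\in\{0,1\}$ and $w=U-\xi_\lambda$. Since $\xi_\lambda$ is an equilibrium,
\[
\cP w=(1-\chi)\big(Kw-\nabla_uW(x,U)+\nabla_uW(x,\xi_\lambda)\big).
\]
The right-hand side is bounded by $L|w|$, with $L$ depending only on $R$, $K$ and $W$, and it vanishes for $s\ge2/\eps+1$. Put $\psi(s)=e^{-(s-1/\eps)}$, and let $\Theta$ be the maximum of $|w|/\psi$ over $1/\eps\le s\le2/\eps+1$.

Take $c_*=2L+1$. For $s\ge1/\eps$ we then have $\cP\psi=(c_+-1+K)\psi\ge2L\psi$ and $|\cP w|\le L\Theta\psi$. The maximum principle on $\{s\ge1/\eps\}$, applied to each $\ell\cdot w$, yields $|w|\le\max\{2R,\Theta/2\}\,\psi$ there. Hence $\Theta\le2R$. This proves (2), which is trivial for $s\le1/\eps$.

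\textbf{Step 3.} By the H\"older bound and Schauder estimates, the functions $U_k(x\cdot e-t,x)$ are bounded in $C^{1+\beta/2,\,2+\beta}$ for some $\beta>0$. Statement (3) follows by passing to the limit in \eqref{extr}.
\end{proof}

From now on $R$ is fixed as in theorem \ref{thm:ext}.

\section{Gradient-like behaviour}\label{sec:grad}

For $U\in\cA(c)$ let $\alpha(U)$ and $\omega(U)$ be the sets of accumulation points of $U(s)$ in $C(Y;\R^p)$ as $s\to-\infty$ and $s\to+\infty$, respectively.

\begin{lemma}\label{lem:grad}
The sets $\alpha(U)$ and $\omega(U)$ are nonempty and connected, and consist of equilibria. The energy is constant on each of them, and
\begin{equation}\label{balance}
\gamma c\int_\R\int_Y|\partial_sU|^2\,dx\,ds=\cE(\omega(U))-\cE(\alpha(U))\le C_1,
\end{equation}
where $C_1$ is independent of $c$ and $U$. In particular, no front in $\cA(c)$ invades a ground state.
\end{lemma}

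\begin{proof}
For \eqref{LAT} put
\[
H(s)=\frac{mc^2}2|U'(s)|^2+W(U(s))+\Phi\big((U(s+r_i))_i\big)-\sum_{j\in\Lambda}\int_{s-r_j}^sP_j(\sigma)\cdot U'(\sigma+r_j)\,d\sigma .
\]
The derivative of the last two terms together is $\cN[U]\cdot U'$. Hence $H'=\gamma c|U'|^2$ by \eqref{twl}. For \eqref{RDS} put
\[
H(s)=\int_Y-\tfrac12|\partial_sU|^2+\tfrac12|\nabla_xU|^2+W(x,U)\,dx .
\]
By \eqref{twr} and periodicity,
\[
H'=\int_Y\big(2\,(e\cdot\nabla_x)\partial_sU+c\,\partial_sU\big)\cdot\partial_sU\,dx=c\int_Y|\partial_sU|^2\,dx .
\]

In both cases $H$ is bounded by lemma \ref{lem:lab}, so $\partial_sU$ is square integrable. Any $C^1_{\rm loc}$ limit of shifts $U(s_k+\cdot)$ with $s_k\to\pm\infty$ is therefore independent of $s$. It is an equilibrium $z$, and $\cE(z)=\lim H(s_k)=H(\pm\infty)$. The limit sets are nonempty and connected because $s\mapsto U(s)$ is a continuous curve with relatively compact image. Finally, $\cE$ is bounded on the equilibria with $\|z\|\le R$, by lemma \ref{lem:lab}.
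\end{proof}

We say that $\delta>0$ \emph{isolates} an equilibrium $z$ if no other equilibrium $z'$ has $\|z'-z\|\le\delta$. The following is immediate from lemma \ref{lem:grad}.

\begin{lemma}\label{lem:exit}
Let $\delta$ isolate $z$, and let $U\in\cA(c)$ satisfy $\|U(0)-z\|=\delta$. If $\|U(s)-z\|\le\delta$ for all $s\ge0$, then $U$ is a front which invades $z$. If this holds for all $s\le0$, then $U$ is a front with wake $z$.
\end{lemma}

\section{Slow fronts}\label{sec:slow}

As $c\to0$ the profiles lose compactness, since $\partial_sU$ may be of size $1/c$. We therefore take the limit in the laboratory frame. The limit need not be stationary, because it may describe a single slip event. We will find a pinned state in the distant past of that event.

\subsection{A Liouville property}

\begin{lemma}\label{lem:liouville}
Let $b$ be linearly stable. There is $\delta>0$ such that every solution on $(-\infty,t_0]\times X$ with $|u-b|\le\delta$ equals $b$. In particular, $\delta$ isolates $b$.
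\end{lemma}

\begin{proof}
Let $L_b\ge\kappa>0$. Put $\varpi(x)=\exp(-\mu\sqrt{1+|x|^2})$ with $\mu>0$ small, and $y=\varpi\,(u-b)$. By lemma \ref{lem:lab}, $y$ and $\partial_ty$ are bounded in $L^2(X)$.

For \eqref{RDS}, an integration by parts and $|\nabla\varpi|\le\mu\varpi$ give
\[
\frac12\frac d{dt}\|y\|_{L^2}^2\le-\langle L_by,y\rangle+(\mu^2+C\delta)\|y\|_{L^2}^2\le-\frac\kappa2\|y\|_{L^2}^2
\]
for small $\mu$ and $\delta$. A bounded solution of this inequality on $(-\infty,t_0]$ vanishes.

For \eqref{LAT} the interactions have finite range, so
\[
m\ddot y+\gamma\dot y+L_by=h,\qquad \|h\|_{L^2}\le(C\mu+o(1))\|y\|_{L^2}\quad\text{as }\delta\to0 .
\]
The operator $L_b$ is bounded, self-adjoint and at least $\kappa$, so the homogeneous equation is exponentially stable. Hence $\sup_{t\le t_0}\|y\|_{L^2}\le C\sup_{t\le t_0}\|h\|_{L^2}$. For small $\mu$ and $\delta$ this gives $y=0$.
\end{proof}

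\subsection{The limit of vanishing speed}

\begin{thm}\label{thm:slow}
Let $b$ be linearly stable. Suppose there are fronts $U_k\in\cA(c_k)$ with wake $b$, where $c_k\to0$. Then $b$ is pinned in the direction $e$.
\end{thm}

\begin{proof}
Let $\delta$ be as in lemma \ref{lem:liouville}. Put $Q=X\cap[0,1)^d$, with counting measure or Lebesgue measure.

\textbf{Step 1.} By lemma \ref{lem:liouville}, $U_k$ does not stay within distance $\delta$ of $b$. After a shift we may assume that $\|U_k(s)-b\|\le\delta$ for $s\le0$, and that $|U_k(0,x_k)-b(x_k)|=\delta$ for some $x_k\in Q$. Put
\[
u^k(t,x)=U_k\big((x-x_k)\cdot e-c_kt,\,x\big).
\]
By lemma \ref{lem:lab}, along a subsequence $x_k\to x_*$ and $u^k\to u$ in $C^1_{\rm loc}$. The limit is a $\Gamma$-invariant entire solution with $|u|\le R$, and
\begin{equation}\label{half}
|u(0,x_*)-b(x_*)|=\delta,\qquad |u(t,x)-b(x)|\le\delta\quad\text{for }x\cdot e<x_*\cdot e,\ t\in\R .
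\end{equation}

\textbf{Step 2.} We claim that $u$ has finite total dissipation on $X/\Gamma$. By \eqref{balance},
\[
\int_\R\int_Q|\partial_tu^k|^2\,dx\,dt=c_k\int_\R\int_Y|\partial_sU_k|^2\,dx\,ds\le C_1/\gamma .
\]
Moreover $u^k(t,x+n)=u^k(t-n\cdot e/c_k,x)$ for $n\in\Z^d$. Fix $T>0$ and a finite set of vectors $n$ with distinct values of $n\cdot e$. For large $k$ the intervals $[-T,T]-n\cdot e/c_k$ are disjoint. Hence the sum over these $n$ of $\int_{-T}^T\int_{Q+n}|\partial_tu^k|^2$ is at most $C_1/\gamma$. Let $k\to\infty$, and then enlarge $T$ and the finite set. This gives
\[
\sum_{n\in\Z^d/\Gamma}\int_\R\int_{Q+n}|\partial_tu|^2\,dx\,dt\le C_1/\gamma .
\]
It follows that every limit of translates $u(t_l+\cdot,n_l+\cdot)$, with $t_l\to-\infty$ and arbitrary $n_l\in\Z^d$, is stationary.

\textbf{Step 3.} Suppose that $|u-b|\le\delta$ on $(-\infty,t_0]\times X$ for some $t_0$. Then $u=b$ there by lemma \ref{lem:liouville}, and for all $t$ by uniqueness for the Cauchy problem. This contradicts \eqref{half}. So there are $t_l\to-\infty$ for which the sets
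\[
G_l=\{x\in X:|u(t_l,x)-b(x)|>\delta\}
\]
are nonempty. By \eqref{half}, $x\cdot e$ is bounded below on $G_l$. Choose $y_l\in G_l$ with $y_l\cdot e\le1+\inf_{x\in G_l}x\cdot e$, and write $y_l=n_l+y_l'$ with $n_l\in\Z^d$ and $y_l'\in Q$.

Along a subsequence $y_l'\to y'$, and $u(t_l+\cdot,n_l+\cdot)$ converges to a bounded $\Gamma$-invariant solution $z$. By step 2 it is stationary. It satisfies
\[
|z(y')-b(y')|\ge\delta,\qquad |z(x)-b(x)|\le\delta\quad\text{for }x\cdot e<y'\cdot e-1 .
\]

\textbf{Step 4.} Any limit of translates $z(n_l+\cdot)$ with $n_l\cdot e\to-\infty$ is a stationary solution within distance $\delta$ of $b$ on all of $X$. By lemma \ref{lem:liouville} it equals $b$. Hence $z-b\to0$ uniformly as $x\cdot e\to-\infty$, and $b$ is pinned.
\end{proof}

\section{Continuation}\label{sec:cont}

In this section $b$ is a linearly stable ground state which is not pinned in the direction $e$, and $\delta$ is as in lemma \ref{lem:liouville}. By theorem \ref{thm:slow} we can fix $c_->0$ such that no front in $\cA(c_-)$ has wake $b$. We then fix $c_+>\max\{c_-,c_*\}$.

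\subsection{Direct sum property}

At the speed $c_-$ the ground state splits off from all other bounded solutions.

\begin{lemma}\label{lem:split}
There is $\eta>0$ such that $\|U-b\|_*>\eta$ for all $U\in\cA(c_-)$ other than $b$.
\end{lemma}

\begin{proof}
Suppose $U_k\in\cA(c_-)\setminus\{b\}$ and $U_k\to b$ locally uniformly. If $\|U_k(s)-b\|\le\delta$ for all $s\ge0$, then $\omega(U_k)=\{b\}$. As $b$ is a ground state, \eqref{balance} would give $U_k=b$. So for large $k$ there is a first $s_k>0$ with $\|U_k(s_k)-b\|=\delta$, and $s_k\to\infty$. By lemmas \ref{lem:lab} and \ref{lem:exit}, a subsequence of $U_k(s_k+\cdot)$ converges to a front in $\cA(c_-)$ with wake $b$. This contradicts the choice of $c_-$.
\end{proof}

\subsection{Invariance}

The next lemma says that continuation from $c_+$ to $c_-$ takes $a$ to $b$.

\begin{lemma}\label{lem:connect}
For small $\eps$ there are $(0,U_\eps)\in\cM_\eps$ such that $U_\eps\to b$ locally uniformly as $\eps\to0$.
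\end{lemma}

\begin{proof}
Since $c_\eps(0)=c_-$, theorem \ref{thm:ext}(3) with $s_k=0$ shows that every sequence of solutions with $\eps\to0$ has a subsequence which converges in $\cB$ to an element of $\cA(c_-)$. By lemma \ref{lem:split}, for small $\eps$ no $(\lambda,U)\in\cM_\eps$ has $\|U-b\|_*=\eta$.

We claim that, for small $\eps$, every $(1,U)\in\cM_\eps$ satisfies $\|U(s)-b\|<\delta$ for all $s$. Suppose this fails for $(1,U_k)\in\cM_{\eps_k}$ with $\eps_k\to0$. By theorem \ref{thm:ext}(2) there is a largest $s_k$ with $\|U_k(s_k)-b\|=\delta$, and $s_k\le1/\eps_k+\log(2R/\delta)$. By theorem \ref{thm:ext}(3) and lemma \ref{lem:exit}, a subsequence of $U_k(s_k+\cdot)$ converges to a front which invades $b$. Lemma \ref{lem:grad} excludes this, and the claim follows.

Limits of solutions with $\lambda=1$ thus stay within distance $\delta$ of $b$, so they equal $b$ by lemma \ref{lem:liouville}. Hence for small $\eps$ all such solutions have $\|U-b\|_*<\eta$.

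On the connected set of theorem \ref{thm:ext}(1), the continuous function $\|U-b\|_*$ omits the value $\eta$, and it is less than $\eta$ where $\lambda=1$. It is therefore less than $\eta$ on the whole set, which contains a point $(0,U_\eps)$. By lemma \ref{lem:split}, the only possible limit of $U_\eps$ is $b$.
\end{proof}

\subsection{Convergence to a broken orbit}

\begin{thm}\label{thm:main}
Let $b$ be a linearly stable ground state which is not pinned in the direction $e$, and let $a\ne b$ be an isolated equilibrium. Then some front invades $a$.

If only finitely many equilibria have energy less than $\cE(a)$, then there are equilibria $a=z_0,\dots,z_k=b$ of strictly decreasing energy, and fronts $U_1,\dots,U_k$ with speeds $c_+\ge c_1\ge\dots\ge c_k\ge c_-$, such that $U_i$ invades $z_{i-1}$ and has wake $z_i$.
\end{thm}

\begin{proof}
Let $U_\eps$ be as in lemma \ref{lem:connect}. We let $\eps\to0$ along a sequence, and pass to subsequences without further mention.

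\textbf{Step 1.} Suppose that $z\ne b$ is an isolated equilibrium, and that $\sigma_\eps\in[0,3/(2\eps)]$ are such that $U_\eps(\sigma_\eps+\cdot)\to z$ locally uniformly. Let $\delta'$ isolate $z$. Since $U_\eps(0)\to b$ and $\|b-z\|>\delta'$, there is a largest $s_\eps\in(0,\sigma_\eps)$ with $\|U_\eps(s_\eps)-z\|=\delta'$. Moreover $\sigma_\eps-s_\eps\to\infty$.

By theorem \ref{thm:ext}(3), $U_\eps(s_\eps+\cdot)\to V\in\cA(c)$, where $c=\lim c_\eps(s_\eps)$. By lemma \ref{lem:exit}, $V$ is a front which invades $z$. We also have $s_\eps\to\infty$, since otherwise $V=b$.

By theorem \ref{thm:ext}(2), this applies to $z=a$ with $\sigma_\eps=3/(2\eps)$. The first assertion follows.

\textbf{Step 2.} Now assume that the set $Z$ of equilibria with energy less than $\cE(a)$ is finite. By lemma \ref{lem:lab}, uniformly close equilibria have nearly equal energies, so every element of $Z$ is isolated.

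Let $z$ and $V$ be as in step 1, with $\cE(z)\le\cE(a)$. By lemma \ref{lem:grad}, $\alpha(V)$ is a connected subset of $Z$. Hence $V$ has a wake $z'\in Z$, and $\cE(z')<\cE(z)$. Since $s_\eps\to\infty$, a diagonal argument gives $\sigma_\eps'\in(0,s_\eps)$ with $U_\eps(\sigma_\eps'+\cdot)\to z'$ locally uniformly.

If $z'\ne b$, we apply step 1 to $z'$ and $\sigma'_\eps$. The new front has speed at most $c$, because $c_\eps$ is nondecreasing. The energy drops at each repetition and $Z$ is finite, so the procedure stops. It can stop only when the wake is $b$.
\end{proof}

\section{Applications}\label{sec:app}

It remains to decide when the ground state is pinned. As this is a question about stationary solutions, we may answer it using any dynamics which has the same stationary equation.

\subsection{The Frenkel--Kontorova lattice}

\begin{thm}\label{thm:FK}
For every $m\ge0$, $\gamma>0$ and unit vector $e$, equation \eqref{FK} has a solution $u_n(t)=U(n\cdot e-ct)$ with $U(-\infty)=b$ and $U(+\infty)=a$, such that either $c>0$, or $c=0$ and $U$ is monotone.
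\end{thm}

\begin{proof}
Equation \eqref{FK} is \eqref{LAT} with $p=1$ and $\Phi(v)=\frac14\sum_jJ_j(v_j-v_0)^2$. The equilibria are the three critical points of $W$. The ground state $b$ is linearly stable, since $L_b\ge W''(b)$, and it is the only equilibrium with energy less than $W(a)$. If $J_j=0$ whenever $j\cdot e\ne0$, a step function is a standing front. We therefore assume that $J_j>0$ for some $j$ with $j\cdot e\ne0$.

By \cite[theorem 2.1]{MP}, there are $\hat c\in\R$ and a nonincreasing $\varphi$ with $\varphi(-\infty)=b$ and $\varphi(+\infty)=a$ such that
\[
-\hat c\,\varphi'(s)=\sum_jJ_j\big(\varphi(s+r_j)-\varphi(s)\big)-W'(\varphi(s)),\qquad s\in\R .
\]
If $\hat c\ne0$, then $\varphi$ is $C^1$ and $\varphi'<0$. If $\hat c=0$, the left-hand side is understood to be zero, and $\varphi$ is the required standing front.

Let $\hat c\ne0$. The computation of $H'$ in lemma \ref{lem:grad} does not use the sign of the speed. It gives $\hat c\int(\varphi')^2=W(a)-W(b)$, so $\hat c>0$. By theorem \ref{thm:main} it suffices to show that $b$ is not pinned.

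Let $z$ be a bounded stationary solution with $z_n\to b$ uniformly as $n\cdot e\to-\infty$. Evaluating the equation along maximising and minimising sequences gives $W'(\sup z)\le0\le W'(\inf z)$. Hence $a\le z\le b$.

We compare $z$ with a subsolution of the overdamped equation, following Fife and McLeod \cite{FM}. Choose $q_0,\mu>0$ such that $W''\ge\mu$ within distance $2q_0$ of $a$ and of $b$. Put
\[
w_n(t)=\varphi\big(n\cdot e-\hat ct+\zeta(t)\big)-q(t),\qquad q(t)=q_0e^{-\mu t},\qquad \dot\zeta=\beta q,
\]
with $\beta>0$. Then
\[
\dot w_n-\sum_jJ_j(w_{n+j}-w_n)+W'(w_n)=\beta q\varphi'+\mu q+W'(\varphi-q)-W'(\varphi).
\]
Where $\varphi$ is within distance $q_0$ of $a$ or $b$, the right-hand side is nonpositive by the choice of $\mu$. Elsewhere $\varphi'$ is bounded away from zero, and the right-hand side is nonpositive if $\beta$ is large.

For large $\zeta(0)$ we have $w(0)\le z$. Indeed, $z\ge b-q_0\ge w(0)$ on a half-space, and $w(0)\le a\le z$ on its complement. The comparison principle for the overdamped equation gives $w(t)\le z$ for all $t\ge0$. Since $\hat c>0$ and $\zeta$ is bounded, $w_n(t)\to b$ for each $n$. Hence $z=b$, and $b$ is not pinned.
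\end{proof}

\subsection{Systems in a periodic medium}

Let $d=1$ and $W(x,u)=\alpha(x)V(u)$, where $\alpha$ is smooth, positive and periodic. Let $V:\R^p\to\R$ be smooth, with $V(0)=0$, $V>0$ elsewhere, $\nabla^2V(0)>0$, and $u\cdot\nabla V(u)>0$ for large $|u|$.

\begin{thm}\label{thm:sys}
Suppose that for some $0<\kappa\le1$
\[
V(u)+u\cdot\nabla V(u)\ge\kappa\big(V(u)+|u|^2\big),\qquad |\alpha'|\le\kappa^{3/2}(2\min\alpha)^{1/2}\,\alpha .
\]
Then every nondegenerate local minimum $a\ne0$ of $V$ is invaded by a pulsating front of \eqref{RDS}, in each of the two directions.
\end{thm}

\begin{proof}
The state $b=0$ is a linearly stable ground state. The state $a$ is linearly stable, hence isolated. By theorem \ref{thm:main} and reflection, it suffices to exclude a bounded solution $z\ne0$ of $z''=\alpha\nabla V(z)$ with $z(-\infty)=0$.

Suppose such a $z$ exists. Put $\nu=(2\kappa\min\alpha)^{1/2}$, so that $|\alpha'|\le\kappa\nu\alpha$, and define
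\[
I=\tfrac12|z'|^2-\alpha V(z)+\nu\,z\cdot z' .
\]
This function is bounded, tends to $0$ at $-\infty$, and satisfies
\[
I'=\nu|z'|^2+\nu\alpha\,z\cdot\nabla V(z)-\alpha'V(z).
\]
Near $-\infty$ we have $z\cdot\nabla V(z)\ge V(z)$, and so $I'\ge\nu|z'|^2$. Hence $I$ is positive somewhere.

On the other hand, Young's inequality gives $|z'|^2\ge I+\alpha V(z)-\frac{\nu^2}2|z|^2$. Therefore, on all of $\R$,
\[
I'\ge\nu I+\nu\alpha\big(V+z\cdot\nabla V-\kappa|z|^2\big)-\alpha'V\ge\nu I+(\kappa\nu\alpha-\alpha')V\ge\nu I .
\]
Thus $I$ is unbounded, a contradiction.
\end{proof}

For example, let $V(u)=|u|^2(|u-\ell|^2+\beta)$ with $|\ell|=1$ and $\frac1{15}<\beta<\frac18$. Then
\[
V+u\cdot\nabla V\ge|u|^2\big(5|u|^2-8|u|+3+3\beta\big),
\]
so the first inequality of the theorem holds for some $\kappa$. There is a second nondegenerate minimum at $\frac14(3+\sqrt{1-8\beta})\,\ell$. Both facts persist under $C^2$-small perturbations of $V$ supported in a fixed compact set away from the origin. Such perturbations in general destroy the invariant line $\R\ell$, and with it any reduction to a scalar equation.

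\end{document}
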